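# Sharp rates for the continuum limit of Nash bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Warren proved that Nash bargaining solutions for dividing a resource among $N$ players converge to a continuum solution, without a rate. We determine the rate. For densities bounded above and below on convex domains, the allocation error has exactly the order of the optimal matching distance, and the welfare loss has the order of its square. No regularity of the limiting transport map is needed. A layered example shows that our rate for prices is optimal in every dimension. We also find the optimal rates for arbitrary measures, up to a logarithm in dimension four.

## 1. Introduction

### The problem

Let $Q=[0,R]^d$ with $R\ge1$. Let $\mu$ (the players) and $\nu$ (the resource) be probability measures on $Q$. Put $c(x,y)=|x-y|^2/2$ and $s=e^{-c}$.

An *allocation* is a probability measure $\alpha$ on $Q\times Q$ whose second marginal is $\nu$ and whose first marginal is absolutely continuous with respect to $\mu$. Its *payoff* $U_\alpha$ is the $\mu$-density of the first marginal of $s\alpha$. A *Nash solution* attains
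$$\mathcal N(\mu)=\max_\alpha\int\log U_\alpha\,d\mu .$$
For $\mu_N=\frac1N\sum\delta_{x_i}$ this is the $N$-player problem of [W], and $U_\alpha(x_i)$ is $N$ times the utility of player $i$.

Write $H$ for relative entropy, $\Pi$ for the set of couplings, and $\mathcal T_k$ for the optimal transport cost with cost function $k$. Warren's functional $\hat F$ is $-F_\mu$, where
$$F_\mu(b)=H(b|\nu)+\mathcal T_c(\mu,b).$$
Let $\beta=p\nu$ be its minimizer; $p$ is the equilibrium price. Let $U$ be the Nash payoff. If $\nu$ has a density, the Nash solution gives each point $y$ to one player $T(y)$. These facts are proved in Sections 2 and 3.

A subscript $N$ denotes the same objects for $\mu_N$. If $E_i$ is the cell given to player $i$, Warren works with the cell-averaged measure
$$\bar\beta_N=\frac1N\sum_i\frac{\nu|_{E_i}}{\nu(E_i)} .$$
We measure errors by
$$\Delta_N=F_\mu(\beta_N)-F_\mu(\beta),\qquad \bar\Delta_N=F_\mu(\bar\beta_N)-F_\mu(\beta),\qquad \mathcal E_N=\int\log U\,d\mu_N-\mathcal N(\mu_N).$$
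As shown in Section 2, these control prices and payoffs:
$$\|p_N-p\|_{L^2(\nu)}^2\asymp H(\beta_N|\beta)\le\min(\Delta_N,\mathcal E_N),\qquad \|U_N-U\|^2_{L^2(\mu_N)}\lesssim\mathcal E_N .$$

The players are *random* if the $x_i$ are independent with law $\mu$. In that case $\mathbb E\mathcal E_N=\mathcal N(\mu)-\mathbb E\mathcal N(\mu_N)$ is the expected welfare loss. A measure is *regular* if its density lies in $[1/\Lambda,\Lambda]$ on a convex body in $Q$ and vanishes elsewhere. For $N\ge3$, the optimal matching rate is
$$\rho_N=N^{-1/2}\ \ (d=1),\qquad \rho_N=\sqrt{\log N/N}\ \ (d=2),\qquad \rho_N=N^{-1/d}\ \ (d\ge3).$$
Unless stated otherwise, constants depend only on $d$, $R$, $\Lambda$ and the convex bodies.

### Previous results

Warren [W, Theorem 3.1] proved that $\bar\Delta_N\to0$ and $\bar\beta_N\to\beta$ when $\mu_N\to\mu$ weakly and the densities are bounded below on convex domains. His proof uses compactness and Caffarelli's strict convexity theorem, which also needs upper bounds on the densities. I know of no published rate for this problem. The closest general results are the following.

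* **Arbitrary measures.** The deviation bound of Chizat et al. [C+] for convex functions implies $\mathbb E\Delta_N\lesssim\sigma_N$. Here $\sigma_N$ is $N^{-1/2}$, $N^{-1/2}\log N$ or $N^{-2/d}$ for $d\le3$, $d=4$ or $d\ge5$ respectively.
* **Smooth potentials.** Manole et al. [M+] obtain the rate $\rho_N^2$ for ordinary transport when the limiting potential has Hessian bounded above and below. Vacher–Vialard [VV] and Ponnoprat–Isobe–Imaizumi [PII] treat entropy-penalized marginals under curvature hypotheses. Density bounds do not imply such Hessian bounds [Wa].
* **Rough Brenier maps.** The $L^2$ distance between Brenier maps with a common source is $O(W_1^{1/4})$ for bounded source densities (Mérigot [Mé], extended in [Ru]). It is $O(W_2^{1/3})$ for uniform sources on convex bodies [O]. These exponents are optimal over general targets.
* **Proximal maps.** Han–Zhu [HZ] prove $W_2$-nonexpansiveness of Wasserstein proximal steps under convexity hypotheses. For relative entropy these require a log-concave reference measure.

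### New results

**Theorem A.** *Let $\mu,\nu$ be regular.*

*(i) For any distinct points $x_1,\dots,x_N\in Q$,*
$$\Delta_N+\mathcal E_N\lesssim W_\infty(\mu_N,\mu)^2,\qquad \|\bar\beta_N-\beta\|_{TV}\lesssim W_\infty(\mu_N,\mu),$$
$$W_1(\mu_N,\mu)\lesssim\|T_N-T\|_{L^1(\nu)}\lesssim W_\infty(\mu_N,\mu).$$

*(ii) For random players,*
$$\mathbb E\|T_N-T\|_{L^1(\nu)}\asymp\rho_N,\qquad \mathcal N(\mu)-\mathbb E\mathcal N(\mu_N)\asymp\rho_N^2,\qquad \mathbb E\Delta_N\lesssim\rho_N^2,$$
$$\mathbb E\|\bar\beta_N-\beta\|_{TV}\lesssim\rho_N,\qquad \mathbb E\bar\Delta_N\lesssim\rho_N^2+(\log N/N)^{2/d}.$$

*The upper bounds on $\Delta_N$ and $\mathcal E_N$ hold uniformly over all probability measures $\nu$ on $Q$.*

The two-sided estimates hold for every regular pair. The next theorem gives worst-case lower bounds for the remaining quantities.

**Theorem B.** *For each $d\ge1$ there is $\Lambda_d$ with the following property. For every large $N$ there are $\mu,\nu$ on $[0,1]^d$, with densities in $[1/\Lambda_d,\Lambda_d]$, such that for random players*
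$$\mathbb EW_1(\beta_N,\beta)\gtrsim\rho_N,\qquad \mathbb EW_1(\bar\beta_N,\beta)\gtrsim\rho_N .$$
*Consequently $\mathbb EH(\beta_N|\beta)$, $\mathbb E\Delta_N$ and $\mathbb E\bar\Delta_N$ are all $\gtrsim\rho_N^2$.*

**Theorem C.** *Take random players and suprema over all probability measures $\mu,\nu$ on $Q$. As $N\to\infty$:*

| | $d\le3$ | $d\ge5$ |
|---|---|---|
| $\sup\mathbb EH(\beta_N\vert\beta)$ and $\sup\mathbb E\mathcal E_N$ | $\asymp N^{-4/(d+4)}$ | $\asymp N^{-2/d}$ |
| $\sup\mathbb E\Delta_N$ | $\asymp N^{-1/2}$ | $\asymp N^{-2/d}$ |

*For $d=4$, all three are $\gtrsim N^{-1/2}$ and $\lesssim N^{-1/2}\log N$.*

For $d\le3$ this gives $\sqrt N\,\mathbb E\mathcal E_N\to0$. Hence, for arbitrary $\mu$ and $\nu$, $\sqrt N(\mathcal N(\mu_N)-\mathcal N(\mu))$ converges in law to a centered Gaussian of variance $\operatorname{Var}_\mu(\log U)$.

The method also applies to ordinary transport, where the maps may be discontinuous.

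**Corollary D.** *Let $\mu$ be regular and the $x_i$ random. For every probability measure $b$ on $Q$,*
$$0\le\mathbb EW_2^2(\mu_N,b)-W_2^2(\mu,b)\lesssim\rho_N^2 .$$
*If $b$ has density at most $\Lambda$, the Brenier maps $S,S_N$ from $b$ to $\mu,\mu_N$ satisfy $\mathbb E\|S_N-S\|_{L^1(b)}\asymp\rho_N$.*

The upper bounds that coincide with $\sigma_N$ follow from [C+]. Section 2 and Lemma 3 are variants of known arguments. To my knowledge, the faster rates under these hypotheses and the matching lower bounds are new. For example, in the plane the bound on $\mathbb E\Delta_N$ improves from $N^{-1/2}$ to the optimal $\log N/N$.

Two logarithmic gaps remain: one for $\bar\Delta_N$ when $d\ge3$, and one in Theorem C when $d=4$.

## 2. Equilibria and exact formulas

This section uses the duality of Eisenberg–Gale [EG] and of entropy-transport problems [LMS]. An identity like (4) appears in [PII]. Everything here is valid for any continuous $c$ on a product of compact metric spaces.

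Call a pair $(U,p)$ of positive continuous functions an *equilibrium* if $\beta=p\nu$ is a probability measure and
$$D(x,y):=c(x,y)+\log U(x)+\log p(y)\ge0,\qquad \mathcal T_D(\mu,\beta)=0 .$$

**Proposition 1.** *There is an equilibrium satisfying*
$$U(x)=\max_y s(x,y)/p(y),\qquad p(y)=\max_x s(x,y)/U(x).\tag{1}$$
*For any equilibrium, $\beta$ is the unique minimizer of $F_\mu$. The Nash solutions are exactly the measures $\gamma/p(y)$ with $\gamma\in\Pi(\mu,\beta)$ optimal. They have payoff $U$, and $\mathcal N(\mu)=\int\log U\,d\mu=-\min F_\mu$.*

*Proof.* Minimize $\int f\,d\mu+\log\int e^g\,d\nu$ over continuous pairs with $f(x)+g(y)+c(x,y)\ge0$. Replacing $f$ by $\max_y(-c-g)$, and then $g$ by $\max_x(-c-f)$, does not increase the objective. We may also normalize $\int e^g\,d\nu=1$. By Arzelà–Ascoli there is a minimizer for which $U=e^f$ and $p=e^g$ satisfy (1).

Differentiating along segments shows that $(f,g)$ also minimizes $\int f'\,d\mu+\int g'\,d\beta$ over feasible pairs $(f',g')$. Kantorovich duality gives $\mathcal T_D(\mu,\beta)=0$.

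For any equilibrium, $H(b|\nu)=H(b|\beta)+\int\log p\,db$. Therefore, for all probability measures $\mu'$ and $b$,
$$F_{\mu'}(b)+\int\log U\,d\mu'=H(b|\beta)+\mathcal T_D(\mu',b).\tag{2}$$
Taking $\mu'=\mu$ proves the claims about $F_\mu$.

For any allocation $\alpha$,
$$\int \frac{U_\alpha}{U}\,d\mu=\int\frac{s(x,y)}{U(x)}\,d\alpha\le\int p\,d\nu=1 .$$
Jensen's inequality gives $\int\log U_\alpha\,d\mu\le\int\log U\,d\mu$. Equality holds exactly when $U_\alpha=U$ and $D=0$ $\alpha$-a.e. This says that $p\alpha$ is an optimal element of $\Pi(\mu,\beta)$. ∎

Let primes denote an equilibrium and an optimal plan for another player distribution $\mu'$. From (2),
$$F_\mu(b)-F_\mu(\beta)=H(b|\beta)+\mathcal T_D(\mu,b),\tag{3}$$
$$\mathcal E:=\int\log\frac U{U'}\,d\mu'=H(\beta'|\beta)+\int D\,d\gamma'\le\mathcal T_D(\mu',\beta).\tag{4}$$
The inequality in (4) is $F_{\mu'}(\beta')\le F_{\mu'}(\beta)$. For $\mu'=\mu_N$ we have $\mathcal E=\mathcal E_N$.

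Choose equilibria satisfying (1). Then $|\log p|\le\operatorname{osc}c$, so $\log U$ and $D$ are also uniformly bounded. On the support of $\gamma'$ we have $\log(U/U')=D+\log(p'/p)$. Hence
$$H(\beta'|\beta)\asymp\|p'-p\|^2_{L^2(\nu)},\qquad \|\log U'-\log U\|^2_{L^2(\mu')}\lesssim\mathcal E.\tag{5}$$
Minimality of $\beta_N$ also gives
$$\Delta_N\le2\sup_b|\mathcal T_c(\mu_N,b)-\mathcal T_c(\mu,b)|.\tag{6}$$
By (4), (6) and uniform continuity, $\Delta_N$ and $\mathcal E_N$ tend to zero whenever $\mu_N\to\mu$ weakly.

## 3. Deterministic estimates

Return to the quadratic cost, and put $\varphi=\log U+|x|^2/2$ and $u=\log p+|y|^2/2$. By (1),
$$\varphi(x)=\max_{y\in Q}(x\cdot y-u(y)),\qquad u(y)=\max_{x\in Q}(x\cdot y-\varphi(x)).$$
These formulas extend $\varphi$ and $u$ to convex functions on $\mathbb R^d$ with subgradients in $Q$. The function
$$D(x,y)=\varphi(x)+u(y)-x\cdot y$$
is nonnegative whenever $x\in Q$ or $y\in Q$. Its zeros in $Q\times Q$ satisfy $y\in\partial\varphi(x)$ and $x\in\partial u(y)$. So $T=\nabla u$ if $\nu$ has a density, and $(\nabla\varphi)_\#\mu=\beta$ if $\mu$ has one. Prices are uniformly Lipschitz on $Q$.

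For a convex $\psi$ differentiable at $x$, define
$$\omega_\psi(x,r)=\max_{|w|\le r}\,[\psi(x+w)-\psi(x)-w\cdot\nabla\psi(x)].$$

**Lemma 2.** *If $\psi:\mathbb R^d\to\mathbb R$ is convex with subgradients in $Q$, then $\int_Q\omega_\psi(x,r)\,dx\le d^2R^dr^2$ for all $r>0$.*

*Proof.* Put $h=\sqrt d\,r$. The bracket is convex and nonnegative in $w$, and the ball of radius $r$ lies in the convex hull of the points $\pm he_k$. Thus
$$\omega_\psi(x,r)\le\sum_k[\psi(x+he_k)+\psi(x-he_k)-2\psi(x)].$$
Along a line parallel to $e_k$, the $k$-th term integrates to $h^2$ times the total increase of $\partial_k\psi$. That increase is at most $R$. ∎

The next lemma is a form of the coercivity estimates in [CDM, Mé].

**Lemma 3.** *Let $\gamma$ be a probability measure on $Q\times Q$ whose second marginal has bounded density. Then*
$$\int|x-\nabla u(y)|\,d\gamma\lesssim\Big(\int D\,d\gamma\Big)^{1/2}.$$
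*If instead the first marginal has bounded density, the same holds for $|y-\nabla\varphi(x)|$. The constants depend on the density bound.*

*Proof.* Take $w$ of length $r$ in the direction of $x-\nabla u(y)$. Since $D(x,y+w)\ge0$,
$$r|x-\nabla u(y)|\le D(x,y)+\omega_u(y,r).$$
Integrate, apply Lemma 2, and optimize in $r$. The second statement is symmetric. ∎

Suppose $\nu$ has a density and support $Y$, and the $x_i$ are distinct. The cells $E_i=\{y\in Y:D_N(x_i,y)=0\}$ overlap in null sets, and $\beta_N(E_i)=1/N$. Hence $\bar\beta_N=\bar p_N\nu$, where $\bar p_N$ is the $\nu$-average of $p_N$ on each cell. Put
$$V_N=\frac1N\sum_i(\operatorname{diam}E_i)^2 .$$

**Proposition 4.** *Let $\mu$ be regular, let $\kappa\in\Pi(\mu,\mu_N)$, and set*
$$\Omega=\int\omega_\varphi(x,2|x'-x|)\,d\kappa(x,x').$$
*For every $\nu$ we have $\Delta_N+\mathcal E_N\le4\Omega$. If $\nu$ is regular and the $x_i$ are distinct, then also*
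$$W_1(\mu_N,\mu)\lesssim\|T_N-T\|_{L^1(\nu)}\lesssim\mathcal E_N^{1/2},\tag{7}$$
$$\|\bar\beta_N-\beta\|_{TV}\lesssim\Omega^{1/2},\qquad \bar\Delta_N\lesssim\Omega+V_N,\qquad W_1(\bar\beta_N,\beta_N)\lesssim V_N.\tag{8}$$

*Proof.* Under $\kappa$, the pair $(x',\nabla\varphi(x))$ couples $\mu_N$ with $\beta$, and $D(x',\nabla\varphi(x))\le\omega_\varphi(x,|x'-x|)$. By (4), $\mathcal E_N\le\Omega$.

Let $w=x'-x$ and $y\in Q$. Since $D(x+2w,y)\ge0$,
$$D(x,y)\le2D(x',y)+\varphi(x)-2\varphi(x+w)+\varphi(x+2w)\le2D(x',y)+\omega_\varphi(x,2|w|).\tag{9}$$
Glue $\kappa$ and $\gamma_N$ along $x'$ and integrate. By (3) and (4), $\Delta_N\le2\mathcal E_N+\Omega\le3\Omega$.

*Proof of (7).* The upper bound is Lemma 3 applied to $\gamma_N=(T_N,\mathrm{id})_\#\beta_N$. For the lower bound, note that $\nabla(p_N/p)=(p_N/p)(T_N-T)$ and $\int(p_N/p)\,d\beta=1$. The $L^1$ Poincaré inequality on $Y$ gives
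$$\|p_N-p\|_{L^1(\nu)}\lesssim\|T_N-T\|_{L^1(\nu)} .$$
Since $\mu=T_\#\beta$ and $\mu_N=(T_N)_\#\beta_N$, the distance $W_1(\mu_N,\mu)$ is at most a constant times the sum of these two norms.

*Proof of (8).* Draw $(x,x')$ from $\kappa$. Then draw $y,y'$ independently from $\gamma_N$ conditioned on $x'$. Prices are Lipschitz and bounded above and below. Writing $\mathrm E$ for expectation under this law, Lemma 3 and (9) give
$$\|\bar p_N-p_N\|_{L^1(\nu)}\lesssim \mathrm E|y-y'|\le2\,\mathrm E|y-\nabla\varphi(x)|\lesssim\Omega^{1/2}.\tag{10}$$
With (5), this proves the first bound.

On $E_i$ we have $|\bar p_N-p_N|\lesssim\operatorname{diam}E_i$. Both measures give $E_i$ mass $1/N$, which proves the third bound. It also follows that
$$H(\bar\beta_N|\beta)\lesssim\|\bar p_N-p\|_{L^2(\nu)}^2\lesssim\mathcal E_N+V_N .$$
The plan $(T_N,\mathrm{id})_\#\bar\beta_N$ lies in $\Pi(\mu_N,\bar\beta_N)$ and is at most a constant times $\gamma_N$. Gluing it to $\kappa$ and using (9) gives $\mathcal T_D(\mu,\bar\beta_N)\lesssim\Omega$. Now (3) gives the second bound. ∎

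Theorem A(i) follows by choosing $\kappa$ optimal for $W_\infty$ and applying Lemma 2.

**Remark.** Warren's qualitative conclusion holds for all absolutely continuous $\mu,\nu$ on $Q$. Suppose $\mu_N\to\mu$ weakly, and take $\kappa$ optimal for $W_1$. Since $\mathcal E_N\to0$, every limit law of $(x,y,y')$ has $D(x,y)=D(x,y')=0$. Thus $y=y'=\nabla\varphi(x)$ in the limit. The first inequality in (10), with (5), gives $\bar p_N\to p$ in $L^1(\nu)$. The densities $\bar p_N$ are bounded, so $\bar\Delta_N\to0$.

## 4. A coupling with pointwise tails

Lemma 2 controls $\omega_\varphi$ only on average in $x$. We therefore need a coupling whose displacement is controlled separately at each $x$. Its first step uses the PDE approach to matching of Ambrosio–Stra–Trevisan [AST] and a Dacorogna–Moser flow.

**Lemma 5.** *Let $\mathbb T=\prod_k\mathbb R/L_k\mathbb Z$ have volume one. Let $\lambda$ be a probability measure on $\mathbb T$ with density in $[1/\Lambda,\Lambda]$, and let $\lambda_N$ be the empirical measure of an independent sample $z_1,\dots,z_N$. For $N\ge N_0(\mathbb T,\Lambda)$ there are random points $Z,Z'$ which, given the sample, have laws $\lambda,\lambda_N$, and which satisfy*
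$$\mathbb P\big(\operatorname{dist}(Z,Z')>t\rho_N\mid Z\big)\le At^{-3}\qquad(t>0).$$
*The constant $A$ depends only on $d$ and $\Lambda$, and not on the side lengths.*

*Proof.* Write $\rho=\rho_N$. Let $\eta_\rho$ be a standard mollifier supported in the ball of radius $\rho$. Put $f_0=\lambda*\eta_\rho$ and $f_1=\lambda_N*\eta_\rho$.

*Step 1: a vector field.* Let $G$ be the Green function of $\mathbb T$. Set $k=\nabla G*\eta_\rho$ and $\xi=k*(\lambda_N-\lambda)$, so that $\operatorname{div}\xi=f_0-f_1$. Near $0$, $G$ differs from the Euclidean fundamental solution by a smooth function. Hence
$$|k|+\rho|\nabla k|\le K:=C_d(|z|+\rho)^{1-d}+C_{\mathbb T}.$$
Let $q=2d+6$. Rosenthal's inequality gives, at each point $z$,
$$\big\||\xi(z)|+\rho|\nabla\xi(z)|\big\|_{L^q(\mathbb P)}\le C\big(N^{-1/2}\|K\|_2+N^{1/q-1}\|K\|_q\big)\le C\rho .$$

To check the last step, note that the squared $L^2$ norm of $(|z|+\rho)^{1-d}$ is $O(1)$, $O(\log(1/\rho))$ or $O(\rho^{2-d})$ for $d=1$, $d=2$ or $d\ge3$. For $d\ge2$ its $L^q$ norm is $O(\rho^{1-d+d/q})$, and $N\rho^d\ge1$. The term $C_{\mathbb T}$ contributes $O_{\mathbb T}(N^{-1/2})$, which is $o(\rho)$ if $d\ge2$. If $d=1$, there is only one torus and $K$ is bounded. So for $N\ge N_0$, the constant $C$ depends only on $d$ and $\Lambda$.

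Since $q>d$, Morrey's inequality gives $\mathbb E\sup_{B(z,\rho)}|\xi|^q\le C\rho^q$. For an integer $n\ge1$, cover $B(z,3n^2\rho)$ by $Cn^{2d}$ balls of radius $\rho$. Then
$$\mathbb P\Big(\Lambda\sup_{B(z,3n^2\rho)}|\xi|>n\rho\Big)\le Cn^{2d-q}=Cn^{-6}.\tag{11}$$

*Step 2: the coupling.* Fix the sample. For $0\le t\le1/2$, the density $f_t=(1-t)f_0+tf_1$ is at least $1/(2\Lambda)$. Let $\Phi$ be the time-$1/2$ flow of the smooth field $\xi/f_t$, whose speed is at most $2\Lambda|\xi|$. The continuity equation gives $\Phi_\#f_0=(f_0+f_1)/2$.

Draw $Z\sim\lambda$, and draw $P_0$ with density $\eta_\rho(\cdot-Z)$. Set $P_j=\Phi(P_{j-1})$. At each step $j\ge1$, stop with probability $f_1(P_j)/(f_0+f_1)(P_j)$, and call the stopping time $\tau$. By induction, the law of $P_j$ has density $2^{-j}f_1$ on the event $\{\tau=j\}$, and density $2^{-j}f_0$ on the event $\{\tau>j\}$. Hence $P_\tau$ has density $f_1$.

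Choose $Z'=z_i$ with probability proportional to $\eta_\rho(P_\tau-z_i)$. Then $Z'\sim\lambda_N$.

*Step 3: the tail.* The point $Z$ is independent of the sample. Condition on $Z=z$, and suppose the event in (11) does not occur. Then $P_0,\dots,P_n$ lie within $2n^2\rho$ of $z$. If $\tau\le n$, it follows that $\operatorname{dist}(Z,Z')\le3n^2\rho$.

The conditional density of $P_0$ is at most $C\rho^{-d}f_0$. Therefore, on $\{\tau>n\}$, that of $P_n$ is at most $C\rho^{-d}2^{-n}f_0$. Integrating over $B(z,2n^2\rho)$ shows that $\tau>n$ has conditional probability at most $C2^{-n}n^{2d}$. Together with (11),
$$\mathbb P(\operatorname{dist}(Z,Z')>3n^2\rho\mid Z)\le Cn^{-6}.\qquad∎$$

We transfer this coupling to the cube by the folding map
$$\Theta(z)_k=2\operatorname{dist}(z_k,L_k\mathbb Z)/L_k ,$$
which sends Lebesgue measure on $\mathbb T$ to Lebesgue measure on $[0,1]^d$.

**Lemma 6.** *Suppose $\mu\ge a\lambda$, where $a>0$ and $\lambda$ is the uniform probability on a cube. Then $\mathbb EW_1(\mu_N,\mu)\gtrsim\rho_N$, with a constant depending only on $a$ and the cube.*

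*Proof.* For $\mu=\lambda$ this is classical. It follows from the central limit theorem if $d=1$, from [AKT] if $d=2$, and from a volume bound if $d\ge3$.

In general, sample $\mu$ as a mixture, and let $I$ be the set of indices drawn from $\lambda$. Then
$$M:=\frac1N\sum_{i\in I}(\delta_{x_i}-\lambda)=\mathbb E[\mu_N-\mu\mid I,(x_i)_{i\in I}]-\mathbb E[\mu_N-\mu\mid I].$$
Jensen's inequality for the Kantorovich–Rubinstein norm gives $\mathbb E\|M\|\le2\,\mathbb EW_1(\mu_N,\mu)$. Since $\mathbb P(|I|\ge aN/2)\ge a/2$, the uniform case gives $\mathbb E\|M\|\gtrsim\rho_N$. ∎

## 5. The size of the cells

Warren shows by compactness that the cells shrink. The following quantitative version is optimal up to the logarithm, since the cells have volume $\asymp1/N$.

**Lemma 7.** *For regular $\mu,\nu$ and random players, $\mathbb EV_N\lesssim(\log N/N)^{2/d}$.*

*Proof.* Put $v=\log N/N$ and $h=v^{2/d}$. Ellipsoids form a Vapnik–Chervonenkis class. By the relative deviation inequality [BBL, Theorem 5.1], with probability at least $1-N^{-2}$ every ellipsoid $P$ satisfies
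$$\mu_N(P)\le2\mu(P)+Cv\lesssim|P|+v.$$
It suffices to prove $V_N\lesssim h$ on this event.

For $x\in\mathbb R^d$ and $y\in Y$, define
$$\psi(x)=\max_{y'\in Y}(x\cdot y'-u_N(y')),\qquad \tilde D(x,y)=\psi(x)+u_N(y)-x\cdot y .$$
Then $0\le\tilde D\le D_N$, so $\tilde D(x_i,\cdot)=0$ on $E_i$. Let $K(x)=\{y\in Y:\tilde D(x,y)\le h\}$, which is a convex body. Let $B$ be the unit ball. By John's theorem there are $y_x$ and a positive definite matrix $A_x$ with
$$y_x+A_xB\subset K(x)\subset y_x+dA_xB .$$

*Step 1: $|K(x)|\asymp\det A_x\lesssim v$.* The convex function $\tilde D(x,\cdot)$ takes values in $[0,h]$ on $K(x)$. So $T_N$ maps almost all of $y_x+\frac12A_xB$ into $x+2hA_x^{-1}B$. Since $(T_N)_\#\beta_N=\mu_N$,
$$\det A_x\lesssim h^d/\det A_x+v .$$
As $h^d=v^2$, the claim follows.

*Step 2: double counting.* Let $S_i=x_i+\frac h{2d}A_{x_i}^{-1}B$. Step 1 gives $|S_i|\gtrsim v$.

Take $x_i+w\in S_i$ and $y\in E_i$. If $y'\in K(x_i)$, then $w\cdot(y'-y)\le h$. If $y'\in Y\setminus K(x_i)$, apply this to the point $y+\frac h{\tilde D(x_i,y')}(y'-y)$, which lies in $K(x_i)$. This gives $w\cdot(y'-y)\le\tilde D(x_i,y')$. Hence
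$$\tilde D(x_i+w,y)=\max_{y'\in Y}[w\cdot(y'-y)-\tilde D(x_i,y')]\le h .$$
So $E_i\subset K(x)$ for every $x\in S_i$. Since $|E_i|\gtrsim1/N$, each $x$ lies in $O(Nv)$ of the sets $S_i$.

The function $\tilde D(x_i,\cdot)$ is bounded on $Y$. By convexity, $K(x_i)$ contains a homothetic copy of $Y$ of ratio $\gtrsim h$. Thus $\|A_{x_i}^{-1}\|\lesssim1/h$, and all the $S_i$ lie in a fixed cube $Q'$. Therefore
$$V_N\lesssim\frac1{Nv}\sum_i\int_{S_i}(\operatorname{diam}K(x))^2dx\lesssim\int_{Q'}(\operatorname{diam}K(x))^2dx .$$

*Step 3: the last integral is $O(h)$.* Restrict $\psi$ to a line parallel to $e_k$, obtaining a convex function $\phi(t)$. At the point of the line with parameter $t$, the $k$-th coordinates of points of $K(x)$ lie in the interval
$$I(t)=\{a:\ \phi(t)-at\le\inf_r(\phi(r)-ar)+h\}\subset[0,R].$$
For fixed $a$, the convex function $\phi(t)-at$ has total variation at most $2h$ on $\{t:a\in I(t)\}$. By Fubini,
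$$\int_{\mathbb R}|I(t)|^2dt\le4\int_{\mathbb R}\int_{I(t)}|\phi'(t)-a|\,da\,dt\le8Rh .$$
Integrate over the lines meeting $Q'$ and sum over $k$. ∎

## 6. Proofs of Theorem A(ii) and Corollary D

A convex body is a bi-Lipschitz image of the unit cube. After composing with $\Theta$, a regular $\mu$ is a Lipschitz image of a measure on the unit torus with density bounded above and below.

For large $N$, Lemma 5 therefore gives a random $\kappa\in\Pi(\mu,\mu_N)$ with $\mathbb P(|x'-x|>t\rho_N\mid x)\lesssim t^{-3}$. This probability includes the randomness of the sample. The function $\varphi$ is deterministic, so a dyadic decomposition and Lemma 2 give
$$\mathbb E\Omega\lesssim\sum_{j\ge0}8^{-j}\int\omega_\varphi(x,2^{j+1}\rho_N)\,d\mu(x)\lesssim\rho_N^2\sum_{j\ge0}2^{-j}\lesssim\rho_N^2.\tag{12}$$
For bounded $N$, any coupling will do.

Proposition 4, (12) and Lemma 7 give all the upper bounds in Theorem A(ii). The lower bounds follow from (7), Lemma 6 and Jensen's inequality. ∎

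For Corollary D, let $\varphi,u$ be Kantorovich potentials for $(\mu,b)$, conjugate over $Q$ as in Section 3. Then
$$\mathcal T_D(\mu_N,b)=\tfrac12W_2^2(\mu_N,b)-\tfrac12W_2^2(\mu,b)+\int(\varphi-|x|^2/2)\,d(\mu_N-\mu).$$
The last term has mean zero. The left side lies in $[0,\Omega]$, by the first step of the proof of Proposition 4. So (12) proves the first claim. Lemma 3 gives $\|S_N-S\|_{L^1(b)}\lesssim\Omega^{1/2}$. Finally, $\|S_N-S\|_{L^1(b)}\ge W_1(\mu_N,\mu)$, and Lemma 6 applies. ∎

## 7. Proof of Theorem B

The measures $\beta,\beta_N,\bar\beta_N$ do not depend on the ambient cube, so take $Q=[0,1]^d$. Write $\rho=\rho_N$.

By (8) and Lemma 7, $\mathbb EW_1(\bar\beta_N,\beta_N)=o(\rho)$, uniformly for fixed $\Lambda$. It therefore suffices to treat $\beta_N$. The final assertion of the theorem then follows from (3) and Pinsker's inequality.

### Dimension one

Let $\mu=\nu$ be Lebesgue measure, so that $p=1$ and $D=c$. Put $\chi(y)=\cos\pi y$. We have $p_N'=(T_N-y)p_N$ and $\int|T_N-y|^2d\beta_N\le2\mathcal E_N$. Taylor expansion and integration by parts give
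$$\int\chi\,d\mu_N=\int\chi(T_N)\,p_N\,dy=(1+\pi^2)\int\chi\,d(\beta_N-\beta)+O(\mathcal E_N).$$
The left side has expected absolute value $\gtrsim N^{-1/2}$, while $\mathbb E\mathcal E_N\lesssim1/N$. This proves the claim.

### Dimension $d\ge2$

We arrange both measures in alternating dense and sparse layers. A perturbation of $\nu$ of size $O(\rho)$ changes which layers are matched. This changes the welfare loss by order $\rho^2$, which forces a price error of order $\rho$.

Let $\ell,\delta\in(0,1/4)$ be constants, to be chosen in that order and depending only on $d$. For large $N$, choose $\varepsilon\in[\rho/\delta^2,2\rho/\delta^2]$ with $1/\varepsilon$ an even integer.

*Step 1: the measures.* Let $m:[0,1]\to[0,1]$ be the increasing bijection whose slopes alternate between $\delta$ and $2-\delta$ on the intervals $[j\varepsilon,(j+1)\varepsilon]$. Write points of $Q$ as $(t,z)$ with $z\in[0,1]^{d-1}$. Let $\mu$ be the image of Lebesgue measure under $(t,z)\mapsto(m(t),z)$. Its density lies in $[1/2,1/\delta]$.

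Fix a smooth $\chi:[0,1]\to[0,1]$ that vanishes at the endpoints and equals $1$ on $[\delta,1-\delta]$. Put $g(t)=t+\varepsilon\chi(t)$. For large $N$ we have $1/2\le g'\le3/2$.

Let $\beta^1$ be the image of Lebesgue measure under $(t,z)\mapsto(m(g(t)),z)$. The increasing map $S=m\circ g\circ m^{-1}$, acting on the first coordinate, sends $\mu$ to $\beta^1$. It satisfies $|S-\mathrm{id}|\le2\varepsilon$. Define
$$\log U^1(x)=-a+\int_0^{x_1}(S(r)-r)\,dr,\qquad \log p^1(y)=a+\int_0^{y_1}(S^{-1}(r)-r)\,dr,$$
where the constant $a$ makes $\nu^1=\beta^1/p^1$ a probability measure. By Young's inequality, $(U^1,p^1)$ is an equilibrium for $(\mu,\nu^1)$, with
$$D^1(x,y)=\int_0^{x_1}S+\int_0^{y_1}S^{-1}-x_1y_1+\frac12\sum_{k\ge2}(x_k-y_k)^2 .$$

At the point $(m(g(t)),z)$, the density $d\beta^1/d\mu$ equals $1/g'(t)$. Hence $\nu^1=e^f\mu$ with $\operatorname{Lip}f\le C_\delta\,\varepsilon$. For $\theta\in[0,1]$, let $\nu^\theta=e^{\theta f}\mu/Z_\theta$, where $Z_\theta$ normalizes the mass. For large $N$, all these densities lie in $[1/4,2/\delta]$. Let
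$$L(\theta)=\mathcal N^\theta(\mu)-\mathbb E\mathcal N^\theta(\mu_N)$$
be the expected welfare loss for the resource $\nu^\theta$.

*Step 2: $L(0)$ is large.* For $\nu^0=\mu$, the pair $U=p=1$ is an equilibrium. By (4), Pinsker's inequality and the triangle inequality,
$$\mathcal E_N=H(\beta_N|\mu)+\tfrac12W_2^2(\mu_N,\beta_N)\ge W_1(\mu_N,\mu)^2/C_d .$$
Since $\mu$ has density at least $1/2$, Lemma 6 gives $L(0)\ge a_0\rho^2$. Here $a_0>0$ depends only on $d$.

*Step 3: $L(1)$ is small.* Apply Lemma 5 to Lebesgue measure on the torus with sides $\ell^{d-1},1/\ell,\dots,1/\ell$, and fold by $\Theta$. This couples a uniform point $(t,z)$ of $Q$ with a point $(t',z')$ of a uniform sample, so that
$$|z-z'|\le2\ell\rho\zeta,\qquad |t-t'|\le2\ell^{1-d}\rho\zeta,\qquad \mathbb E\zeta^{5/2}\le C_d .$$
Here $\zeta=\operatorname{dist}(Z,Z')/\rho$, and $C_d$ does not depend on $\ell$.

The points $(m(t'),z')$ and $(m(g(t)),z)$ couple $\mu_N$ with $\beta^1$. Their $D^1$-cost is at most
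$$|m(t')-m(t)|\,|m(g(t'))-m(g(t))|+\tfrac12|z-z'|^2 .$$
The product is always at most $6|t-t'|^2$. Consider the event
$$t\in[2\delta,1-2\delta],\qquad \operatorname{dist}(t,\varepsilon\mathbb Z)>\delta\varepsilon,\qquad |t-t'|\le\delta\varepsilon .$$
On this event, $t$ and $t'$ lie in one interval of the partition, and $g$ translates both into the next interval. So the product equals $\delta(2-\delta)|t-t'|^2$.

The event fails with probability at most $6\delta+\mathbb E|t-t'|/(\delta\varepsilon)\le C_{d,\ell}\,\delta$. By (4) and Hölder's inequality,
$$L(1)\le(C_d\,\ell^2+C_{d,\ell}\,\delta^{1/5})\rho^2 .$$
Choose $\ell$, and then $\delta$, so that $L(1)\le a_0\rho^2/2$.

*Step 4: differentiation in $\theta$.* For any $\mu'$, Proposition 1 gives
$$\mathcal N^\theta(\mu')+\log Z_\theta=\max_b\Big[\theta\int f\,db-H(b|\mu)-\mathcal T_c(\mu',b)\Big].$$
This is convex in $\theta$, and the integral of $f$ against the maximizer is a subgradient. Apply this with $\mu'=\mu$ and $\mu'=\mu_N$:
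$$\frac{a_0\rho^2}2\le L(0)-L(1)=\int_0^1\mathbb E\int f\,d(\beta_N^\theta-\beta^\theta)\,d\theta\le C_\delta\,\varepsilon\sup_\theta\mathbb EW_1(\beta^\theta_N,\beta^\theta).$$
Since $\varepsilon\le2\rho/\delta^2$, some pair $(\mu,\nu^\theta)$ has the required property, with $\Lambda_d=2/\delta$. ∎

## 8. Proof of Theorem C

### Upper bounds

Let $\Psi$ be the class of convex functions on $Q$ whose supremum norm and Lipschitz constant are at most $C$. Choose $C=C(d,R)$ so that $\Psi$ contains $|x|^2/2$ and all our potentials $\varphi$. Its metric entropy at scale $\epsilon$ in the supremum norm is $O(\epsilon^{-d/2})$ [Br]. As in [C+], chaining gives
$$\mathbb E\sup_{\psi\in\Psi}\Big|\int\psi\,d(\mu_N-\mu)\Big|\lesssim\sigma_N .$$
By (6) and Kantorovich duality, $\mathbb E\Delta_N\lesssim\sigma_N$.

Put $g_N=\varphi_N-\varphi=\log(U_N/U)$, so that $\mathcal E_N=-\int g_N\,d\mu_N$. Apply (4) and (5) with the roles of $\mu$ and $\mu_N$ exchanged. This gives $\int g_N\,d\mu\ge a_1\|g_N\|^2_{L^2(\mu)}$, with $a_1=a_1(d,R)>0$. Hence
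$$\mathcal E_N\le\int g_N\,d(\mu-\mu_N)-a_1\|g_N\|_{L^2(\mu)}^2.\tag{13}$$
In particular $\mathbb E\mathcal E_N\lesssim\sigma_N$.

For $d\le3$ we localize, as [VV] do for strongly convex potentials. Here (13) replaces that hypothesis. Let
$$M(r)=\sup\Big\{\Big|\int g\,d(\mu_N-\mu)\Big|:\ g\in\Psi-\varphi,\ \|g\|_{L^2(\mu)}\le r\Big\}.$$
We use two standard bounds for uniformly bounded classes, from [VW, Lemma 3.4.2] and [BLM, Chapter 11]:
$$\mathbb EM(r)\lesssim\frac{J(r)}{\sqrt N}\Big(1+\frac{J(r)}{r^2\sqrt N}\Big),\qquad \operatorname{Var}M(r)\lesssim\frac{r^2+\mathbb EM(r)}N .$$
Here $J(r)$ is the bracketing entropy integral, which is $O(r^{1-d/4})$ for bounded $r$.

Put $r_0=N^{-2/(d+4)}$ and $r_j=2^jr_0$. Since $g_N$ is bounded, only $O(\log N)$ values of $j$ are needed. For these,
$$\mathbb EM(r_j)\lesssim r_0^2\,2^{j(1-d/4)},\qquad \mathbb EM(r_j)^2/r_j^2\lesssim r_0^2\,2^{-jd/2}+1/N .$$
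If $\|g_N\|_{L^2(\mu)}\le r_0$, then $\mathcal E_N\le M(r_0)$. If $r_{j-1}<\|g_N\|_{L^2(\mu)}\le r_j$, then (13) gives
$$\mathcal E_N\le M(r_j)-a_1r_j^2/4\le M(r_j)^2/(a_1r_j^2).$$
Summing over $j$ gives $\mathbb E\mathcal E_N\lesssim r_0^2+\log N/N\lesssim N^{-4/(d+4)}$. Since $H(\beta_N|\beta)\le\mathcal E_N$, all the upper bounds follow.

### Lower bounds

For $d\ge4$, use Theorem B. Now let $d\le3$ and $n=\lceil N^{1/(d+4)}\rceil$. Let $\mu=\nu$ be uniform on the grid $\{1/n,\dots,1\}^d$, so that $\beta=\mu$. Put $a=d\mu_N/d\mu$.

Suppose $p_N(y)\ne a(y)$ at a grid point $y$. Then $\gamma_N$ charges $(x,y)$ or $(y,x)$ for some grid point $x\ne y$. The function $D_N$ vanishes at that pair and is nonnegative on the diagonal. Therefore
$$|\log p_N(x)-\log p_N(y)|\ge|x-y|^2/2 .$$
So some $z\in\{x,y\}$ satisfies $|\log p_N(z)|\ge\frac14\max(|z-y|^2,n^{-2})$.

A given $z$ can arise in this way from at most $C(n^2|\log p_N(z)|)^{d/2}\lesssim n^4|\log p_N(z)|^2$ points $y$. By (5),
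$$\mu\{p_N\ne a\}\lesssim n^4H(\beta_N|\beta).$$
Chebyshev's inequality and (5) bound $\mu\{|p_N-1|\ge n^{-2}\}$ in the same way. Hence
$$\mu\{|a-1|\ge n^{-2}\}\lesssim n^4H(\beta_N|\beta).$$
Each $a(y)$ is a normalized binomial variable with mean $1$ and variance asymptotic to $n^{-4}$. By the central limit theorem, the left side has expectation at least $1/4$ for large $N$. Thus
$$\mathbb E\mathcal E_N\ge\mathbb EH(\beta_N|\beta)\gtrsim N^{-4/(d+4)} .$$

Finally, take $\mu=\nu=\frac12(\delta_0+\delta_{e_1})$, and again put $a=d\mu_N/d\mu$. With probability tending to one, $|\log a(0)-\log a(e_1)|\le1/2$. On that event $(1/a,a)$ is an equilibrium for $\mu_N$ on the two-point space, so $\beta_N=\mu_N$. By (3), $\Delta_N\ge\frac12|\mu_N(\{0\})-\frac12|$ on that event. Hence $\mathbb E\Delta_N\gtrsim N^{-1/2}$. ∎
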